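\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ff}{\mathfrak f}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[A short proof of the classification of Palais--Smale sequences]
{A short proof of the classification of Palais--Smale sequences for the
prescribed Ricci curvature functional}
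\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pulemotov and Ziller showed that divergent Palais--Smale sequences for the
prescribed Ricci curvature functional on a compact homogeneous space $G/H$
correspond to solutions of the same problem on the spaces $K/H$, where $K$ is
an intermediate subgroup. We give a short, self-contained proof of this
theorem. It rests on one inequality involving three eigenvalues of a metric.
\end{abstract}

\maketitle

Given a symmetric $(0,2)$-tensor field $T$ on a manifold, one may ask for a
Riemannian metric $g$ and a constant $c$ such that
\[
\Ric(g)=cT.
\]
We consider this equation for invariant metrics on a compact homogeneous space
$G/H$, with $T$ invariant and positive definite; see~\cite{BP} for a survey.
In this setting the problem is variational~\cite{P}: after scaling, its
solutions are the critical points of the scalar curvature $S$ on the manifold
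$\M_T$ of invariant metrics with $\tr_gT=1$. Global maxima were studied
in~\cite{PZ1}. To reach other critical points by a mountain pass argument, one
has to know how almost critical metrics can escape to infinity.

We call $(g_i)\subset\M_T$ a \emph{Palais--Smale sequence at level
$\lambda\in\R$} if
\[
S(g_i)\to\lambda\qquad\text{and}\qquad|\grad S_{|\M_T}(g_i)|_{g_i}\to0,
\]
and we call it \emph{divergent} if no subsequence converges in $\M_T$.
Candidates for such sequences come from \emph{intermediate subgroups}, that is,
Lie subgroups $H\subset K\subset G$ with $\dim H<\dim K<\dim G$. One takes a
submersion metric for $K/H\to G/H\to G/K$ and expands the base, rescaling the
fiber so as to stay in $\M_T$. The resulting curve is a \emph{canonical
variation}. The main theorem of Pulemotov and Ziller~\cite{PZ2}, on which their
existence results for saddle points depend, is the following.

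\begin{main}\label{main}
Let $(g_i)\subset\M_T$ be a divergent Palais--Smale sequence at level
$\lambda$ on a compact homogeneous space $G/H$. Then there is an intermediate
subgroup $K$ such that, along a subsequence, $g_i$ converges on the fiber $K/H$
to a $K$-invariant metric $g_F$ with
\[
\Ric(g_F)=\lambda T_{|K/H}\qquad\text{and}\qquad\tr_{g_F}T_{|K/H}=1.
\]
Conversely, if $K$ is an intermediate subgroup and $g_F$ is a $K$-invariant
metric on $K/H$ with $\Ric(g_F)=\lambda T_{|K/H}$, then a multiple of $g_F$
extends to an invariant metric on $G/H$ whose canonical variation contains a
divergent Palais--Smale sequence at level $\lambda$.
\end{main}

Convergence on the fiber has the same meaning as in \cite[Section~2]{PZ2}.
With respect to a fixed background metric, some eigenvalues of $g_i$ tend to
infinity and the others have positive limits. The sum of the eigenspaces of the
latter converges to the tangent space of $K/H$, and the restriction of $g_i$ to
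this sum converges to $g_F$. In other words, $g_i^{-1}$ converges to
$g_F^{-1}$, extended by zero. If the isotropy summands of $G/H$ are pairwise
inequivalent, this implies that the restrictions of $g_i$ to the fixed
submanifold $K/H$ converge to $g_F$. In general the eigenspaces must be allowed
to move; see Section~\ref{sec_example}.

The only earlier proof we know is the one in~\cite{PZ2}. It obtains $K$ from
the scalar curvature estimates of~\cite{PZ1}. It then sorts the unbounded
eigenvalues into classes according to the limiting structure constants, and
estimates the sum of the Ricci equations over each class in turn. A second
argument, by infinite descent, shows that ratios of eigenvalues within a class
tend to~$1$. Finally, the diagonal and off-diagonal parts of the Ricci tensor
are passed to the limit separately.

We replace these steps with one observation. For a left-invariant metric on
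$SU(2)$, the Ricci curvature in the direction of the largest eigenvalue of the
metric bounds the other two principal Ricci curvatures in absolute value. On
any $G/H$, the Ricci curvature in an eigendirection is, apart from a harmless
Casimir term, a sum of expressions of this three-dimensional type, one for each
triple of eigenvectors containing that direction. A downward induction then
shows that every such expression involving an unbounded eigenvalue tends to
zero (Lemma~\ref{key}). Both the subgroup $K$ and the equation for $g_F$ follow
at once. The only results on curvature that we quote are the standard formulas
for the Ricci tensor of a homogeneous space and for the first variation of $S$.

Several ingredients are borrowed. The set-up, the use of canonical variations
and the idea of working downward from the largest eigenvalue come
from~\cite{PZ2}. The factorization in Lemma~\ref{key} is that of
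Milnor~\cite[Section~4]{M} for three-dimensional groups. B\"ohm~\cite{B} used
the positivity of the terms belonging to the largest eigenvalue in his algebraic
proof of Bochner's theorem and in his study of the homogeneous Ricci flow. For
the related analysis of divergent sequences of unit volume and bounded
curvature, which arise in the Einstein problem~\cite{BWZ}, see
Pediconi~\cite{Pe}.

Section~\ref{sec_prelim} fixes the notation and puts the Ricci tensor in the
form we need. Theorem~\ref{main} is proved in Section~\ref{sec_PS}, and
Section~\ref{sec_example} contains the example mentioned above.

\section{Preliminaries}\label{sec_prelim}

Let $G$ be a compact Lie group and $H$ a closed subgroup, with Lie algebras
$\fg$ and $\fh$. Neither group needs to be connected. Choose an
$\Ad_G$-invariant inner product $Q$ on $\fg$, and put $\fm=\fh^\perp$ and
$n=\dim\fm$. Invariant tensor fields on $G/H$ are identified with
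$\Ad_H$-invariant tensors on $\fm$.

An $\Ad_H$-invariant subalgebra $\fk$ with $\fh\subsetneq\fk\subsetneq\fg$ is
the Lie algebra of the intermediate subgroup $K=HK_0$, where $K_0$ is the
connected subgroup with Lie algebra $\fk$; see, e.g., \cite[Section~3.1]{Pe}.
We do not require intermediate subgroups to be closed in $G$. Since $H$ is
compact, $K/H$ is a homogeneous manifold in any case, with tangent space
$\fk\cap\fm$. Moreover, $K$ is unimodular because it preserves $Q_{|\fk}$.

Given an invariant metric $g$ on $G/H$, choose a $Q$-orthonormal basis
$e_1,\dots,e_n$ of $\fm$ with $g(e_a,e_b)=x_a\delta_{ab}$. We call the $x_a$
the eigenvalues of $g$. The structure constants
\[
c_{abp}=Q([e_a,e_b],e_p)
\]
are skew-symmetric in all three indices and bounded independently of the basis.
We also use the Casimir form $C(X,Y)=\sum_\alpha Q([z_\alpha,X],[z_\alpha,Y])$
on $\fm$, where $(z_\alpha)$ is a $Q$-orthonormal basis of $\fh$. It does not
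depend on $g$. The Ricci tensor is given by
\begin{equation}\label{Ric}
\Ric(g)(e_p,e_q)=C(e_p,e_q)+\sum_{a,b=1}^nR^{pq}_{ab},\qquad
R^{pq}_{ab}=\frac{x_px_q-(x_a-x_b)^2}{4x_ax_b}\,c_{abp}c_{abq}.
\end{equation}
This is well known, cf.~\cite[Proposition~1.14]{GZ}, but we include the
derivation. By \cite[Corollary~7.38]{Be}, for a homogeneous space of a
unimodular group with Killing form $B$, and for $X\in\fm$,
\[
\Ric(g)(X,X)=-\frac12\sum_a\big|[X,X_a]_\fm\big|_g^2-\frac12B(X,X)
+\frac14\sum_{a,b}g\big([X_a,X_b]_\fm,X\big)^2,
\]
where $(X_a)$ is a $g$-orthonormal basis of $\fm$. Take $X_a=e_a/\sqrt{x_a}$.
Since $\ad_X$ is $Q$-skew and maps $\fh$ into $\fm$, we have
$-B(X,X)=2C(X,X)+\sum_{a,b}Q([e_a,e_b],X)^2$. Thus, after polarization, the
three terms add up to
\[
C(e_p,e_q)+\sum_{a,b}\Big(-\frac14\Big(\frac{x_a}{x_b}+\frac{x_b}{x_a}\Big)
+\frac12+\frac{x_px_q}{4x_ax_b}\Big)c_{abp}c_{abq},
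\]
which is~\eqref{Ric}. The computation applies equally to $K/H$. So if
$e_1,\dots,e_m$ is a $Q$-orthonormal eigenbasis of an invariant metric on
$K/H$, its Ricci tensor is given by~\eqref{Ric} with the same form $C$ and with
all indices at most~$m$.

Finally, we restate the Palais--Smale property as in~\cite{PZ2}. A sequence
$(g_i)\subset\M_T$ is a Palais--Smale sequence at level $\lambda$ if and only if
\begin{equation}\label{PS}
|\Ric(g_i)-\lambda T|_{g_i}\to0.
\end{equation}
Indeed, $\grad S(g)=-\Ric(g)$ on the space of invariant metrics
\cite[Proposition~4.17]{Be}, and $T$ is normal to $\M_T$. Hence
$\grad S_{|\M_T}(g)=\kappa(g)T-\Ric(g)$, where $\kappa(g)T$ is the orthogonal
projection of $\Ric(g)$ onto $\R T$. The $g$-trace of this gradient is
$\kappa(g)-S(g)$. Along a Palais--Smale sequence we therefore have
$\kappa(g_i)\to\lambda$, and~\eqref{PS} follows because $|T|_g\le\tr_gT=1$.
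Conversely, \eqref{PS} suffices since
$|\grad S_{|\M_T}(g)|_g\le|\Ric(g)-\lambda T|_g$ and
$S(g)-\lambda=\tr_g(\Ric(g)-\lambda T)$.

\section{Palais--Smale sequences}\label{sec_PS}

We begin with the second half of Theorem~\ref{main}. Let $K$ be an intermediate
subgroup and $g_F$ an invariant metric on $K/H$. Scaling $g_F$ does not change
its Ricci tensor, so we may assume $\tr_{g_F}T_{|K/H}=1$. Let $g_B$ be any
$\Ad_K$-invariant inner product on $\fk^\perp$, for instance $Q_{|\fk^\perp}$,
and put $\tau=\tr_{g_B}T_{|\fk^\perp}$. The canonical variation of $g_F+g_B$ is
the curve
\[
g_t=\frac1{1-\tau t}\,g_F+\frac1t\,g_B\in\M_T,\qquad0<t<\frac1\tau.
\]

\begin{prop}\label{canonical}
If $\Ric(g_F)=\lambda T_{|K/H}$, then the metrics $g_{1/i}$ with $i>\tau$ form
a divergent Palais--Smale sequence at level $\lambda$.
\end{prop}

\begin{proof}
Divergence is clear. Choose $Q$-orthonormal eigenbases $e_1,\dots,e_m$ of $g_F$
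and $e_{m+1},\dots,e_n$ of $g_B$, and let $x_a$ be the eigenvalues of $g_t$.
The Lie algebra $\fk$ preserves $\fk^\perp$ and each eigenspace of $g_B$.
Consequently, a nonzero structure constant never has exactly one index above
$m$, and if it has exactly two, the corresponding eigenvalues are equal.
Consider a term $R^{pq}_{ab}$ of~\eqref{Ric} with $c_{abp}c_{abq}\ne0$ as
$t\to0$. By symmetry, let $a\le b$.
\begin{itemize}
\item If $a,b\le m$, then $p,q\le m$, and $R^{pq}_{ab}$ equals the
corresponding term for $g_F$.
\item If $a\le m<b$, then $p,q>m$ and $x_p=x_q=x_b$. The fraction
in~\eqref{Ric} equals $\frac14(2-x_a/x_b)$, which is bounded.
\item If $a,b>m$, then $x_a$ and $x_b$ are constant multiples of $1/t$, so the
fraction is bounded. If in addition $p,q\le m$, then $x_a=x_b$ and the fraction
tends to $0$.
\end{itemize}
Thus $(\Ric(g_t)-\lambda T)(e_p,e_q)$ is bounded for all $p,q$ and tends to $0$
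for $p,q\le m$. To obtain the components in a $g_t$-orthonormal basis we divide
by $\sqrt{x_px_q}$. This factor has a positive limit if $p,q\le m$ and tends to
$\infty$ otherwise, so~\eqref{PS} holds.
\end{proof}

Now let $(g_i)$ be an arbitrary divergent Palais--Smale sequence at level
$\lambda$. For each $i$, choose a $Q$-orthonormal eigenbasis $e_1,\dots,e_n$ of
$g_i$, ordered so that
\[
x_1\le x_2\le\dots\le x_n.
\]
We suppress the dependence on $i$, and all limits are taken as $i\to\infty$.
Since $T$ is positive definite, the constraint $\sum_aT(e_a,e_a)/x_a=1$
confines $x_1$ to a compact subset of $(0,\infty)$. After passing to a
subsequence, we therefore have $e_a\to\bar e_a$ for all $a$ and, for some
$m\ge1$,
\[
x_a\to\bar x_a\in(0,\infty)\quad\text{if }a\le m,\qquad
x_a\to\infty\quad\text{if }a>m.
\]
Moreover, $m<n$ because the sequence is divergent. Define
\[
\ff=\operatorname{span}\{\bar e_1,\dots,\bar e_m\},\qquad
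g_F(\bar e_a,\bar e_b)=\bar x_a\delta_{ab}\quad\text{for }a,b\le m.
\]
The operators $e_a\mapsto e_a/x_a$ on $\fm$, which represent $g_i^{-1}$,
commute with $\Ad_H$. Their limit represents $g_F^{-1}$ on $\ff$ and vanishes
on its orthogonal complement. Hence $\ff$ and $g_F$ are $\Ad_H$-invariant, and
the constraint gives $\tr_{g_F}T_{|\ff}=1$. The following result thus completes
the proof of Theorem~\ref{main}.

\begin{thm}\label{limit}
The space $\fh\oplus\ff$ is the Lie algebra of an intermediate subgroup $K$,
and $\Ric(g_F)=\lambda T_{|K/H}$.
\end{thm}

For the proof we consider the quantities
\[
\rho^p_{ab}=\rho^p_{ba}=\frac{R^{pp}_{ab}}{x_p}
=\frac{x_p^2-(x_a-x_b)^2}{4x_ax_bx_p}\,c_{abp}^2 .
\]

\begin{lem}\label{key}
If one of the indices $a,b,p$ exceeds $m$, then $\rho^p_{ab}\to0$.
\end{lem}

\begin{proof}
First let $a,b\le p$, so that $x_a,x_b\le x_p$. Factoring the differences of
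squares gives
\[
\rho^p_{ab}=\sigma\big(x_b+(x_p-x_a)\big),\qquad
\rho^a_{pb}=\sigma\big(x_b-(x_p-x_a)\big),
\]
where $\sigma=c_{abp}^2(x_p+x_a-x_b)/(4x_ax_bx_p)\ge0$. Hence
\begin{equation}\label{dominate}
|\rho^a_{pb}|\le\rho^p_{ab}\qquad\text{for }a,b\le p.
\end{equation}
Next, if $p>m$, then $x_p\to\infty$, and~\eqref{Ric} and~\eqref{PS} yield
\begin{equation}\label{sum}
\sum_{a,b=1}^n\rho^p_{ab}
=\frac{(\Ric(g_i)-\lambda T)(e_p,e_p)}{x_p}
+\frac{(\lambda T-C)(e_p,e_p)}{x_p}\to0.
\end{equation}

We now use downward induction on the largest index. Let $p>m$, and assume that
every $\rho$ with an index greater than $p$ tends to $0$; for $p=n$ this is
vacuous. Then~\eqref{sum} reduces to $\sum_{a,b\le p}\rho^p_{ab}\to0$.
By~\eqref{dominate}, the terms of this sum are nonnegative, so each of them
tends to $0$. By~\eqref{dominate} again, so does $\rho^a_{pb}=\rho^a_{bp}$ for
all $a,b\le p$. This covers every $\rho$ whose largest index is $p$.
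\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
If $a,b\le m<p$, the coefficient of $c_{abp}^2$ in $\rho^p_{ab}$ tends to
$\infty$, and Lemma~\ref{key} forces $c_{abp}\to0$. This says that
$[\ff,\ff]\subset\fh\oplus\ff$. Since $\ff$ is $\Ad_H$-invariant and $0<m<n$,
the space $\fh\oplus\ff$ is the Lie algebra of an intermediate subgroup $K$,
and $g_F$ is an invariant metric on $K/H$.

Now fix $p,q\le m$. If $a>m$ or $b>m$, then $x_ax_b\to\infty$, and
Lemma~\ref{key} gives
\begin{equation}\label{defect}
\frac{(x_a-x_b)^2}{4x_ax_b}\,c_{abp}^2
=\frac{x_p^2}{4x_ax_b}\,c_{abp}^2-x_p\rho^p_{ab}\to0.
\end{equation}
The same holds with $q$ in place of $p$. Since
$2|c_{abp}c_{abq}|\le c_{abp}^2+c_{abq}^2$ and $x_px_q/(x_ax_b)\to0$, it
follows that $R^{pq}_{ab}\to0$. The remaining terms of~\eqref{Ric}, namely
$C(e_p,e_q)$ and those with $a,b\le m$, converge to the terms of the same
formula for $g_F$. Therefore
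\[
\Ric(g_F)(\bar e_p,\bar e_q)=\lim_{i\to\infty}\Ric(g_i)(e_p,e_q)
=\lambda T(\bar e_p,\bar e_q),
\]
where the last equality follows from~\eqref{PS} because $x_p$ and $x_q$ are
bounded.
\end{proof}

\begin{rem}
The statement on ratios of eigenvalues, which needs its own argument
in~\cite{PZ2}, is a by-product here. If $p\le m<a,b$ and
$Q([\bar e_a,\bar e_b],\bar e_p)\ne0$, then~\eqref{defect} shows that
$x_a/x_b\to1$.
\end{rem}

\section{An example}\label{sec_example}

Let $\ff_i$ be the span of the first $m$ eigenvectors of $g_i$ in the
construction above. For large $i$ it is a sum of eigenspaces, hence
$\Ad_H$-invariant, and $\ff_i\to\ff$. If the isotropy summands are pairwise
inequivalent, then $\fm$ has only finitely many invariant subspaces. In that
case $\ff_i=\ff$ for large $i$, and so $g_{i|\ff}\to g_F$. With equivalent
summands this can fail, which is why the convergence in Theorem~\ref{main} has
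to be understood as in \cite[Section~2]{PZ2}.

Take $G=SU(2)$, $H=\{e\}$ and $T=Q$. A unit vector $u\in\fg$ generates a circle
$K$, and the corresponding canonical variation is
\[
g^u_t=\frac1{1-2t}\,Q_{|\R u}+\frac1t\,Q_{|u^\perp}.
\]
For fixed $t$ these metrics are conjugate to each other, so the norm of
$\Ric(g_t^u)$ does not depend on $u$. It tends to $0$ as $t\to0$ by
Proposition~\ref{canonical}. Fix $u$, and choose unit vectors $u_i$ making the
angle $i^{-1/4}$ with $u$. Then $g_i=g^{u_i}_{1/i}$, $i\ge3$, is a divergent
Palais--Smale sequence at level $0$. Here $\ff_i=\R u_i$, $\ff=\R u$ and
$g_F=Q_{|\R u}$, in agreement with Theorem~\ref{main}. However, every fixed
nonzero $X\in\fg$ satisfies
\[
g_i(X,X)\ge i\,Q(X,X)\sin^2\angle(X,u_i)\to\infty.
\]
Thus no subsequence of $(g_i)$ converges when restricted to a fixed
intermediate subgroup.

\end{document}
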